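\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Qaf}{\mathcal{Q}_{\mathrm{af}}}
\newcommand{\Qbdd}{\mathcal{Q}_{\mathrm{bdd}}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\eps}{\varepsilon}

\title[Convexity of the space of almost fuchsian immersions]
{A short proof of the convexity of the space of almost fuchsian immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bronstein and Smith proved that the Hopf differentials of almost fuchsian
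minimal disks in hyperbolic space form a convex open set, on which the
extrinsic curvature at each point is concave. We give a short proof of this
theorem, including their bounds on the size of the set. When the determinant of
the metric is taken as the unknown, the almost fuchsian subsolutions of Gauss'
equation form a convex set, and the set of Hopf differentials is its projection.
\end{abstract}

\maketitle
\tableofcontents

\section{Background and main result}

The solutions of a nonlinear equation seldom form a convex set, but its
subsolutions often do. This note uses that observation to simplify the proof of
the convexity theorem of Bronstein and Smith \cite{BS23}.

Let $\D$ be the unit disk, with its Poincar\'e metric $h$ of curvature $-1$, and
let $\Hyp^3$ be hyperbolic $3$-space. Following \cite{BS23}, we call a conformal
minimal immersion $f:\D\to\Hyp^3$ \emph{almost fuchsian} if it is a proper
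embedding, its ideal boundary is a Jordan curve, and its principal curvatures
lie in a compact subset of $(-1,1)$. The $(2,0)$-part of its second fundamental
form is a holomorphic quadratic differential, called its \emph{Hopf
differential}.

The notion goes back to Uhlenbeck \cite{Uhl83}, who studied the equivariant
case. Fix a closed surface group $\Gamma$ and a fuchsian homomorphism
$\sigma:\Gamma\to\PSL(2,\R)$, and write $\Q(\D,\sigma)$ for the space of
$\sigma$-invariant holomorphic quadratic differentials. Let $\Qaf(\D,\sigma)$
consist of the Hopf differentials of those almost fuchsian immersions which
intertwine $\sigma$ with some discrete, injective homomorphism
$\rho:\Gamma\to\PSL(2,\C)$.

\begin{theorem}[Bronstein--Smith]\label{thm:equivariant}
The set $\Qaf(\D,\sigma)$ is convex in $\Q(\D,\sigma)$.
\end{theorem}

\begin{remark}
Trautwein \cite{Tra19} had earlier proved that it is star-shaped.
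\end{remark}

This follows from stronger statements which involve no group. Let $\Qbdd(\D)$ be
the Banach space of holomorphic quadratic differentials with finite norm
$\|\phi\|:=\sup|\phi|_h$, and write $B(\phi,r)$ for its open balls. Let
$\Qaf(\D)$ be the set of Hopf differentials of all almost fuchsian immersions.
We will check in Section \ref{sec:af} that each $\phi\in\Qaf(\D)$ is bounded and
determines its immersion up to isometry. We may therefore speak of the induced
metric $g_\phi$, of the extrinsic curvature $\kappa(\phi):\D\to\R$, which is the
product of the principal curvatures, and of the supremum $\Lambda(\phi)$ of the
principal curvatures.

\begin{theorem}[Bronstein--Smith]\label{thm:concave}
The set $\Qaf(\D)$ is convex and, for each $z\in\D$, the function
$\phi\mapsto\kappa(\phi)(z)$ is concave on it.
\end{theorem}

\begin{theorem}[Bronstein--Smith]\label{thm:sublevel}
For $0<\lambda\leq1$, the set
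$\U_\lambda:=\{\phi\in\Qaf(\D)\mid\Lambda(\phi)<\lambda\}$ is convex and open in
$\Qbdd(\D)$, and
\begin{equation}
B\big(0,\lambda/(1+\lambda^2)\big)\subseteq\U_\lambda\subseteq B(0,\lambda).
\end{equation}
In particular, $\Qaf(\D)=\U_1$ is open and lies between $B(0,1/2)$ and $B(0,1)$.
\end{theorem}

\begin{remark}
These statements cover Theorems 1.1--1.3, 4.1 and 4.2 of \cite{BS23}, apart from
the smooth dependence of $g_\phi$ on $\phi$, which is Item (1) of their
Theorem 4.2. Our proofs do not use it. It is included for completeness as
Lemma \ref{lem:smooth}.
\end{remark}

The proof in \cite{BS23} first inverts the linearised Gauss equation in H\"older
spaces, so as to obtain smooth families of solutions $e^{2u_t}h$. It then
differentiates the equation twice in $t$ and derives
$\ddot u_t+4\dot u_t^2\leq0$ from the maximum principle. As this applies only to
segments already known to lie in $\Qaf(\D)$, two continuity arguments are also
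needed, one for star-shapedness and one for convexity, each with a compactness
step. Bronstein \cite{Bro24} later applied the same differentiation method to
holomorphic curves in the complex hyperbolic plane.

Here we simply average two solutions. In the unknown $w=e^{4u}$ the average is a
subsolution, because an explicit function of three real variables is convex
(Lemma \ref{lem:convex}). The solution lying above this subsolution yields both
convexity and concavity at once, and rescaling a solution yields both openness
and the inner ball. No linearised operator, implicit function theorem or
continuity argument is involved. The analytic input consists of two general
tools which \cite{BS23} also quotes, the sub-supersolution method and the
Omori--Yau principle, and the three theorems need one application of each.

The choice of unknown is owed to \cite{BS23}, since the inequality above says
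that $e^{4u_t}$ is concave in $t$. Our rescaling extends the constant subsolution
used there for the inner ball. Averaging subsolutions of a convex operator is a
standard device, which for negatively curved conformal metrics goes back at
least to Grauert and Reckziegel \cite{GR65}. What we add is the observation that
the Gauss operator is \emph{jointly} convex in $(w,\phi)$ over the almost
fuchsian region, and that the theorems follow directly from this.

\section{Preliminaries}

All metrics on $\D$ are smooth and conformal, and all quadratic differentials
are holomorphic. The curvature of $g$ is written $K_g$, so that
\begin{equation}\label{eqn:conformal}
K_{e^{2v}g}=e^{-2v}(K_g-\Delta^gv).
\end{equation}
For $g=r|dz|^2$ and $\phi=q\,dz^2$ we set $|\phi|_g:=2|q|/r$. Thus
$|\phi|_{cg}=|\phi|_g/c$ for any positive function $c$.

We equip immersions with the unit normal given by the orientations. A conformal
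minimal immersion with induced metric $g$ and Hopf differential $\phi$ has second
fundamental form $\phi+\bar\phi$, principal curvatures $\pm|\phi|_g$ and
extrinsic curvature $-|\phi|_g^2$. Codazzi's equation says that $\phi$ is
holomorphic, and Gauss' equation is
\begin{equation}\label{eqn:gauss}
K_g=-1-|\phi|_g^2.
\end{equation}
We call $g$ a \emph{subsolution} for $\phi$ if $K_g\leq-1-|\phi|_g^2$, and a
\emph{supersolution} if the reverse inequality holds. By \eqref{eqn:conformal},
$e^{2u}h$ is a subsolution exactly when
\begin{equation}\label{eqn:sub}
\Delta^hu\geq-1+e^{2u}+e^{-2u}|\phi|_h^2,
\end{equation}
and equality here is equivalent to \eqref{eqn:gauss}. We use three standard
theorems.

\begin{theorem}[Fundamental theorem of surface theory]\label{thm:bonnet}
Every pair $(g,\phi)$ satisfying \eqref{eqn:gauss} consists of the induced metric
and the Hopf differential of a conformal minimal immersion $\D\to\Hyp^3$. Any two
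such immersions differ by an element of $\PSL(2,\C)$.
\end{theorem}

\begin{theorem}[Sub-supersolution method, see \cite{LM25}]\label{thm:subsup}
Let $G:\D\times\R\to\R$ and $u_-<u_+$ be smooth, with
$\Delta^hu_-\geq G(\cdot,u_-)$ and $\Delta^hu_+\leq G(\cdot,u_+)$ on $\D$. Then
$\Delta^hu=G(\cdot,u)$ has a smooth solution with $u_-\leq u\leq u_+$.
\end{theorem}

\noindent This is the classical monotone iteration, carried out on an exhaustion
of $\D$ by compact disks. It requires no condition at infinity.

\begin{theorem}[Omori--Yau maximum principle \cite{Omo67,Yau75}]\label{thm:OY}
Let $g$ be complete, with curvature bounded below, and let $s$ be a smooth
function which is bounded below. Then there is a sequence of points along which
$s\to\inf s$, $|\nabla^gs|_g\to0$ and $\liminf\Delta^gs\geq0$.
\end{theorem}

\section{Almost fuchsian immersions and subsolutions}\label{sec:af}

The aim of this section is to recognise the elements of $\Qaf(\D)$ by an
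inequality. Uniqueness and all the a priori bounds come from one comparison.

\begin{lemma}\label{lem:comparison}
Let $g$ be a complete supersolution for $\phi$ with $|\phi|_g\leq1$. Then
$g'\leq g$ for every subsolution $g'$ for $\phi$.
\end{lemma}

\begin{remark}
For $\phi=0$ this is the Schwarz lemma of Ahlfors \cite{Ahl38} and Yau
\cite{Yau78}, and the proof follows Yau's. Related comparisons, for the opposite
sign of $|\phi|^2$, appear in \cite{Wan92,LM25}.
\end{remark}

\begin{proof}
Write $g=s^2g'$ with $s>0$, and put $k:=|\phi|_g^2\leq1$. By
\eqref{eqn:conformal},
\[
s\Delta^gs-|\nabla^gs|_g^2=K_{g'}-s^2K_g\leq-1-ks^4+s^2(1+k)=-(1-s^2)(1-ks^2).
\]
Where $s<1$, the right-hand side is at most $-(1-s^2)^2$. Since $K_g\geq-2$,
Theorem \ref{thm:OY} applies to $s$. If $m:=\inf s$ were less than $1$, it would
give $0\leq-(1-m^2)^2<0$. Hence $s\geq1$.
\end{proof}

Suppose that $g$ is a complete solution of \eqref{eqn:gauss} with
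$\mu:=\sup|\phi|_g<\infty$. Then $g$ has curvature at most $-1$, and $(1+\mu^2)g$
has curvature at least $-1$. Comparing each with $h$, by the case of
Lemma \ref{lem:comparison} in which the differential is zero, we get
\begin{equation}\label{eqn:pinch}
g\leq h\leq(1+\mu^2)g,\qquad\text{and in particular}\qquad\|\phi\|\leq\mu.
\end{equation}

\begin{lemma}[Uhlenbeck \cite{Uhl83}, Epstein \cite{Eps86}]\label{lem:embedded}
A complete conformal minimal immersion $f:\D\to\Hyp^3$ with
$\mu:=\sup|\phi|_g<1$ is almost fuchsian.
\end{lemma}

\begin{proof}
We recall the classical argument, which is also given in \cite{BS23}. Let $A$ be
the shape operator and set $S_t:=\cosh(t)\,\mathrm{Id}+\sinh(t)A$. The normal
exponential map $E:\D\times\R\to\Hyp^3$ of $f$ pulls the hyperbolic metric back
to $g(S_t\cdot,S_t\cdot)+dt^2$. By \eqref{eqn:pinch}, and since $\mu<1$, this is
uniformly equivalent to $\cosh^2(t)h+dt^2$, which is the metric of $\Hyp^3$ in
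normal coordinates about a plane. The pull-back is thus complete, so $E$ is a
covering, and hence a diffeomorphism. In these coordinates $E$ is a bilipschitz
homeomorphism of $\Hyp^3$ which restricts to $f$ on a plane. Such a map extends
to a homeomorphism of $\Hyp^3\cup\partial_\infty\Hyp^3$ (see \cite{Mos68}), so
$f$ is a proper embedding bounded by a Jordan curve.
\end{proof}

We call a pair $(g,\phi)$ \emph{admissible} if $g$ is a complete subsolution for
$\phi$ and $\sup|\phi|_g<1$.

\begin{lemma}\label{lem:criterion}
A differential $\phi$ lies in $\Qaf(\D)$ if and only if $(g,\phi)$ is admissible
for some $g$. Its almost fuchsian immersion is then unique up to $\PSL(2,\C)$,
the pair $(g_\phi,\phi)$ is admissible, and every admissible pair $(g,\phi)$
satisfies
\begin{equation}\label{eqn:best}
-\kappa(\phi)=|\phi|^2_{g_\phi}\leq|\phi|^2_g.
\end{equation}
\end{lemma}

\begin{proof}
Proper embeddings are complete, so the induced metric and Hopf differential of an
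almost fuchsian immersion form an admissible pair. By Lemma \ref{lem:comparison},
this metric is the largest subsolution for $\phi$. This gives \eqref{eqn:best}
and, by Theorem \ref{thm:bonnet}, uniqueness.

Conversely, let $(g,\phi)$ be admissible and write $g=e^{2u_-}h$. As $K_g\leq-1$,
Lemma \ref{lem:comparison} gives $g\leq h$, that is, $u_-\leq0$. The constant
$u_+:=1$ satisfies the reverse of \eqref{eqn:sub}, so Theorem \ref{thm:subsup}
provides a solution $\hat g\geq g$ of \eqref{eqn:gauss}. Being at least $g$, this
metric is complete and satisfies $\sup|\phi|_{\hat g}<1$. By Theorem
\ref{thm:bonnet} and Lemma \ref{lem:embedded}, $\phi\in\Qaf(\D)$.
\end{proof}

\section{Proofs of main results}

It remains to produce admissible pairs. We do so by averaging and by rescaling.

\begin{lemma}\label{lem:convex}
Let $(g_0,\phi_0)$ and $(g_1,\phi_1)$ be admissible, with $g_i=\sqrt{w_i}\,h$. For
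$0<t<1$, set
\[
w_t:=(1-t)w_0+tw_1,\qquad g_t:=\sqrt{w_t}\,h,\qquad\phi_t:=(1-t)\phi_0+t\phi_1.
\]
Then $(g_t,\phi_t)$ is admissible, and
\begin{equation}\label{eqn:average}
|\phi_t|_{g_t}^2\leq(1-t)|\phi_0|_{g_0}^2+t|\phi_1|_{g_1}^2.
\end{equation}
\end{lemma}

\begin{proof}
For a number $w>0$ and a vector $p$ in a euclidean plane, put
\[
P(w,p):=\frac{|p|^2}{w},\qquad F(w,p):=\sqrt{w}\,\big(w+|p|^2\big).
\]
Their second derivatives along a straight line with velocity $(a,b)$ are
\[
P''=\frac2w\Big|b-\frac{a}{w}p\Big|^2,\qquad
F''=2\sqrt w\,\Big|b+\frac{a}{2w}p\Big|^2+\frac{3a^2}{4\sqrt w}(1-P).
\]
Hence $P$ is convex, and $F$ is convex on the convex set $\{P\leq1\}$.

Now let $g=\sqrt w\,h$, and measure gradients and quadratic differentials with
$h$. Then $|\phi|_g^2=P(w,\phi)$, which gives \eqref{eqn:average} and therefore
$\sup|\phi_t|_{g_t}<1$. Next, for $w=e^{4u}$ we have
$4w\Delta^hu=\Delta^hw-P(w,\nabla^hw)$. Multiplied by $4w$, the subsolution
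condition \eqref{eqn:sub} thus becomes
\begin{equation}\label{eqn:key}
\Delta^hw+4w\geq P(w,\nabla^hw)+4F(w,\phi).
\end{equation}
The left-hand side is linear in $w$, and the right-hand side is convex in
$(w,\nabla^hw,\phi)$ where $P(w,\phi)\leq1$. So \eqref{eqn:key} passes from
$(w_0,\phi_0)$ and $(w_1,\phi_1)$ to $(w_t,\phi_t)$. Finally,
$g_t\geq\sqrt{t}\,g_1$ is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:concave}]
Given $\phi_0,\phi_1\in\Qaf(\D)$, apply Lemma \ref{lem:convex} with
$g_i:=g_{\phi_i}$. By Lemma \ref{lem:criterion}, $\phi_t\in\Qaf(\D)$, and by
\eqref{eqn:best} and \eqref{eqn:average},
\[
\kappa(\phi_t)\geq-|\phi_t|_{g_t}^2\geq(1-t)\kappa(\phi_0)+t\kappa(\phi_1).\qedhere
\]
\end{proof}

We turn to rescaling. Let $\beta(x):=x/(1+x^2)$, which is strictly increasing on
$[0,1]$.

\begin{lemma}\label{lem:ball}
If $0<\lambda\leq1$ and $\phi\in\U_\lambda$, then
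$B\big(\phi,\beta(\lambda)-\beta(\Lambda(\phi))\big)\subseteq\U_\lambda$.
\end{lemma}

\begin{proof}
Write $g:=g_\phi$ and $\mu:=\Lambda(\phi)$. For $\psi$ in this ball, choose
$\ell\in[\mu,\lambda)$ such that $\|\psi-\phi\|=\beta(\ell)-\beta(\mu)$, and set
$c:=(1+\mu^2)/(1+\ell^2)\leq1$. By \eqref{eqn:pinch},
\[
|\psi-\phi|_g\leq(1+\mu^2)\|\psi-\phi\|=c\ell-\mu=:\eps.
\]
At any point, with $x:=|\phi|_g\leq\mu$, we thus have
$|\psi|_{cg}\leq(x+\eps)/c\leq\ell$ and
\[
c^2\big(K_{cg}+1+|\psi|_{cg}^2\big)\leq-c(1+x^2)+c^2+(x+\eps)^2.
\]
Since $c\leq1$ and $\eps\geq0$, the right-hand side is non-decreasing in $x\geq0$,
and it vanishes at $x=\mu$. So $(cg,\psi)$ is admissible, and Lemma
\ref{lem:criterion} gives $\psi\in\Qaf(\D)$ with $\Lambda(\psi)\leq\ell<\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sublevel}]
By Theorem \ref{thm:concave}, $\Lambda(\phi)^2=\sup_z\big(-\kappa(\phi)(z)\big)$
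is a convex function of $\phi$, so $\U_\lambda$ is convex. Lemma \ref{lem:ball}
shows that it is open. The same lemma at $\phi=0$, the Hopf differential of a
totally geodesic plane, gives the first inclusion. The second follows from
\eqref{eqn:pinch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equivariant}]
It suffices to show that $\Qaf(\D,\sigma)=\Qaf(\D)\cap\Q(\D,\sigma)$, and the
inclusion from left to right is clear. Let $f$ be almost fuchsian, with
$\sigma$-invariant Hopf differential. For $\gamma\in\Gamma$, the uniqueness in
Lemma \ref{lem:criterion} gives $\rho(\gamma)\in\PSL(2,\C)$ with
$f\circ\sigma(\gamma)=\rho(\gamma)\circ f$. No non-trivial element of $\PSL(2,\C)$
fixes a surface pointwise, so $\rho(\gamma)$ is unique and $\rho$ is a
homomorphism. It is discrete and injective because $\sigma$ is and $f$ is an
embedding.
\end{proof}

The three theorems are now proven. We end with the smoothness statement mentioned
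in the introduction. Its proof is the usual one, as in \cite[Lemma 4.5]{BS23},
and we claim no simplification of it. Fix $0<\alpha<1$, and let $C^{k,\alpha}$ be
the space of functions on $\D$ whose $C^{k,\alpha}$-norm with respect to $h$ is
finite.

\begin{lemma}\label{lem:smooth}
Write $g_\phi=e^{2u_\phi}h$. Then $\phi\mapsto u_\phi$ is a smooth map from
$\Qaf(\D)$ to $C^{2,\alpha}$.
\end{lemma}

\begin{proof}
By Cauchy's estimates, $\phi\mapsto|\phi|_h^2$ is a bounded quadratic map from
$\Qbdd(\D)$ to $C^{0,\alpha}$. The difference of the two sides of \eqref{eqn:sub}
is therefore a smooth map $C^{2,\alpha}\times\Qbdd(\D)\to C^{0,\alpha}$. By
\eqref{eqn:pinch}, $u_\phi$ and $\Delta^hu_\phi$ are bounded, so the interior
gradient and Schauder estimates \cite{GT01}, applied on balls of unit radius, give
$u_\phi\in C^{2,\alpha}$.

The derivative in $u$ at $(u_\phi,\phi)$ is $L=\Delta^h-V$, where
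\[
V=2e^{2u_\phi}\big(1+\kappa(\phi)\big)\geq\delta:=1-\Lambda(\phi)^2>0.
\]
If $v\in C^{2,\alpha}$ and $Lv=0$, then Theorem \ref{thm:OY} applied to $\pm v$
gives $v=0$. Given $\eta\in C^{0,\alpha}$, solve $Lv=\eta$ with zero boundary
values on an exhaustion by disks. These solutions are bounded by
$\sup|\eta|/\delta$ by the maximum principle, so by the same interior estimates a
subsequence converges locally to a solution in $C^{2,\alpha}$. Thus $L$ is an
isomorphism. For $\psi$ near $\phi$, the implicit function theorem now gives
solutions $e^{2u}h$ of Gauss' equation depending smoothly on $\psi$, with $u$
bounded and $\sup e^{-2u}|\psi|_h<1$. By Lemma \ref{lem:comparison}, $u=u_\psi$.
\end{proof}

\end{document}
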